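\documentclass[fleqn, reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\tr{{\rm tr}}
\def\Fix{{\rm Fix}}

\numberwithin{equation}{section}

\newcommand{\lmref}[1]{Lemma~\ref{#1}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}

\title[A Short Proof of the Factorization Property]
{A Short Proof of Kirchberg's Factorization Property \\
for the Duals of $U_n^+$ and $O_n^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof, valid for every $n$, that
$\widehat{U_n^+}$ and $\widehat{O_n^+}$ have Kirchberg's factorization property.
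It needs no induction on $n$, no free products of $C^*$-algebras, and none of the
representation theory of $U_n^+$ or $O_n^+$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Was76}, Wassermann used finite dimensional representations of the free group
$\Gamma=\FF_2$ to prove that the product of its left and right regular representations,
\begin{equation} \label{product}
\lambda\cdot\rho: C^*(\Gamma)\otimes_{\rm alg}C^*(\Gamma)\to B(\ell^2(\Gamma)),
\qquad a\otimes b\longmapsto\lambda(a)\rho(b),
\end{equation}
is continuous for the minimal tensor norm. Following Kirchberg \cite{Kir94}, this continuity is
called the {\em factorization property} of $\Gamma$. The definition also makes sense when
$\Gamma$ is the dual of a compact quantum group $G$ with tracial Haar state \cite{Wor87}, so that
$C^*(\Gamma)=C(G)$. In this setting the role of free groups is played by the duals of Wang's
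universal unitary and orthogonal quantum groups $U_n^+$ and $O_n^+$ \cite{Wan95}.

Bhattacharya and Wang \cite{BW16} proved the factorization property of $\widehat{U_n^+}$ and
$\widehat{O_n^+}$ for $n\neq3$. Their proof rests on the generation theorems of
Brannan-Collins-Vergnioux \cite{BCV17}, the theorem of Brown-Dykema \cite{BD04} on free products of
amenable traces, the nuclearity of $C(O_2^+)$, and Banica's embedding of the Hopf $*$-algebra of
$U_n^+$ into a free product \cite{Ban97}.

The simplest earlier proof that we know goes through residual finiteness. This was established by
Chirvasitu, in \cite{Chi15} for $n\neq3$ and in \cite{Chi20} for $n=3$, and it implies the
factorization property by Bhattacharya-Brannan-Chirvasitu-Wang \cite{BBCW20}. Chirvasitu argues by
induction on $n$. His inductive step, that $U_n$ and $U_{n-1}^+$ generate $U_n^+$, uses Banica's
description of invariant tensors by non-crossing pairings \cite{Ban97} and the linear independence of
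these pairings. The initial case $U_2^+$ and the passage to $O_n^+$ each need a further argument.
With the help of a generation theorem for free products, he also deduces that $U_n^+$ is generated
by $U_n$ and the dual of the free group $\FF_n$ \cite[Section 3]{Chi20}. More recently, residual
finite-dimensionality of the orthogonal Hopf algebras was obtained from the residual nilpotence of an
ideal \cite[Theorem 3.1]{DS26}. That statement concerns algebra representations, whereas
$*$-representations are needed here.

In this paper, we prove the factorization property for all $n$ by one direct argument. We use the same
two quantum subgroups, $U_n$ and $\widehat{\FF_n}$, as \cite{Chi20}. The problem reduces to showing
that a $U_n$-invariant tensor is zero if it is supported on words that are trivial in $\FF_n$ and
its contractions at adjacent positions vanish. Such a tensor vanishes on reduced words, and we
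show that it vanishes on all words with a reduced initial segment of length $m$, for smaller and smaller
$m$. Each step is a system of three linear relations, which is solved by a sum of squares. This descent
is our contribution; the theorem itself, including the case $n=3$, is due to the authors above. Apart
from elementary facts on $C^*$-algebras and matrix groups, we quote only the existence of the Haar trace
and the existence of free groups of rotations.

Section 2 fixes notation and proves two standard lemmas, which reduce the factorization property to a
statement about fixed vectors. Section 3 contains the descent (\thmref{vanishing}) and involves only
linear algebra. In Section 4 we write down one finite dimensional representation of each of
$C(U_n^+)$ and $C(O_n^+)$, and deduce the main results, Theorems \ref{mainU} and \ref{mainO}.

\section{Preliminaries}

Representations of $C^*$-algebras are unital $*$-homomorphisms, and $A\otimes B$ is the minimal
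tensor product. We write $\tr_d$ for the normalized trace on $M_d=M_d(\CC)$.
Inner products are linear in the first variable.

\begin{definition}
{\rm (cf. \cite{Wan95})}
The algebra $C(U_n^+)$ of the {\bf universal unitary quantum group} is the universal unital
$C^*$-algebra generated by elements $u_{ij}$, $1\leq i,j\leq n$, such that $u=(u_{ij})$ and
$\bar u=(u_{ij}^*)$ are unitary. The algebra $C(O_n^+)$ of the {\bf universal orthogonal quantum group}
is its quotient by the relation $u=\bar u$.
\end{definition}

In this section $G$ is $U_n^+$ or $O_n^+$, and $A=C(G)$. The formulas
$$
\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj},\qquad
\varepsilon(u_{ij})=\delta_{ij},\qquad \kappa(u_{ij})=u_{ji}^*
$$
define $*$-homomorphisms $\Delta:A\to A\otimes A$, $\varepsilon:A\to\CC$ and $\kappa:A\to A^{\rm op}$.
The {\bf convolution} of two states is $\varphi\star\psi=(\varphi\otimes\psi)\Delta$.

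\begin{theorem}
{\rm (Haar trace, cf. \cite{Wor87,Wan95})}
There is a unique state $h$ on $A$ such that $h\star\varphi=\varphi\star h=h$ for every state
$\varphi$. It is a trace.
\end{theorem}

Let $\Lambda_h$ be the canonical map of $A$ into $L^2(A,h)$. The left and right regular representations
are given by $\lambda(a)\Lambda_h(b)=\Lambda_h(ab)$ and $\rho(a)\Lambda_h(b)=\Lambda_h(b\kappa(a))$.

\begin{definition}
{\rm (cf. \cite{Kir94,BW16})}
The dual $\hat G$ has {\bf Kirchberg's factorization property} if the representation
$\lambda\cdot\rho$ of $A\otimes_{\rm alg}A$, defined as in (\ref{product}), is bounded for the minimal norm.
One then also says that $h$ is {\bf amenable}.
\end{definition}

A {\bf matrix trace} is a state $\tr_d\circ\pi$, where $\pi:A\to M_d$ is a representation.
The next lemma is an easy case of Kirchberg's criterion \cite[Proposition 3.2]{Kir94}.

\begin{lemma} \label{matrixtrace}
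If $h$ is a pointwise limit of matrix traces, then $\hat G$ has the factorization property.
\end{lemma}

\begin{proof}
Put $\sigma=\lambda\cdot\rho$, $\Omega=\Lambda_h(1)$ and $\omega(x)=\langle\sigma(x)\Omega,\Omega\rangle$,
so that $\omega(a\otimes b)=h(a\kappa(b))$. For a representation $\pi:A\to M_d$, the functional
$a\otimes b\mapsto\tr_d(\pi(a\kappa(b)))$ is a state of $A\otimes A$: it is the vector state of
the representation $a\otimes b\mapsto\pi(a)\otimes\pi(\kappa(b))^t$ at $d^{-1/2}\sum_i e_i\otimes e_i$.
As a pointwise limit of such states, $\omega$ extends to a state of $A\otimes A$. Hence, for
$x,y\in A\otimes_{\rm alg}A$,
$$
\|\sigma(x)\sigma(y)\Omega\|^2=\omega(y^*x^*xy)\leq\|x\|_{\min}^2\,\|\sigma(y)\Omega\|^2.
$$
Since $\Omega$ is cyclic, $\|\sigma(x)\|\leq\|x\|_{\min}$.
\end{proof}

\begin{notation}
Let $V^+$ and $V^-$ be copies of $\CC^n$, with standard bases $(e_i)$ and $(\bar e_i)$.
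For a sequence of signs $s=(s_1,\dots,s_k)$, put $V^s=V^{s_1}\otimes\cdots\otimes V^{s_k}$. Let
$u^s\in B(V^s)\otimes A$ be the unitary matrix with entries
$$
u^{s_1}_{i_1j_1}\cdots u^{s_k}_{i_kj_k},\qquad\mbox{where }u^+_{ij}=u_{ij},\quad u^-_{ij}=u_{ij}^*.
$$
For $k=0$ this means $V^s=\CC$ and $u^s=1$. The entries of all the $u^s$ span a dense subspace of $A$.
Linear maps on $A$ are applied to matrices entry by entry, so that
$(\varphi\star\psi)(u^s)=\varphi(u^s)\psi(u^s)$.
For a representation $\pi:A\to M_d$, we have two spaces of {\bf fixed vectors},
\begin{align*}
\Fix(s)&=\{\xi\in V^s \;|\; u^s(\xi\otimes1)=\xi\otimes1\},\\
\Fix_\pi(s)&=\{\xi\in V^s \;|\; \pi(u^s)(\xi\otimes1)=\xi\otimes1\}\supset\Fix(s).
\end{align*}

Suppose that $s_p\neq s_{p+1}$, and let $s'$ be $s$ with these two signs deleted. The {\bf insertion map}
$C:V^{s'}\to V^s$ inserts $\sum_i e_i\otimes\bar e_i$ or $\sum_i\bar e_i\otimes e_i$, as the signs
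require, at positions $p$ and $p+1$. It satisfies
\begin{equation} \label{intertwine}
u^sC=Cu^{s'},\qquad C^*u^s=u^{s'}C^*.
\end{equation}
The first identity comes from $uu^*=\bar u\bar u^*=1$. The second follows by taking adjoints, since
$u^s$ and $u^{s'}$ are unitary.
\end{notation}

The hypothesis of the next lemma expresses that $\pi$ is inner faithful in the sense of Banica-Bichon
\cite{BB10}. The proof follows Woronowicz \cite{Wor87} and Banica-Franz-Skalski \cite{BFS12}.
Convolution powers are used for the same purpose in \cite{BW16,BBCW20}.

\begin{lemma} \label{criterion}
If some representation $\pi:A\to M_d$ satisfies $\Fix_\pi(s)=\Fix(s)$ for all $s$, then $\hat G$ has the
factorization property.
\end{lemma}

\begin{proof}
The state $\tau=\frac12(\varepsilon+\tr_d\circ\pi)$ is the matrix trace of
$\varepsilon^{\oplus d}\oplus\pi$. The convolution of the matrix traces of $\pi_1$ and $\pi_2$ is that of
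$(\pi_1\otimes\pi_2)\Delta$, so every $\tau^{\star m}$ is a matrix trace. By \lmref{matrixtrace} and
density, it is enough to show that $\tau(u^s)^m\to h(u^s)$ for each $s$.

We have $\tau(u^s)=\frac12(1+P)$, where $P$ is the compression to $V^s\otimes1$ of the unitary operator
$\pi(u^s)$ on $V^s\otimes L^2(M_d,\tr_d)$. If $P\xi=\xi$, then this unitary fixes $\xi\otimes1$.
Hence $\ker(1-P)=\Fix_\pi(s)=\Fix(s)$. As $P$ is a contraction, this subspace reduces $P$, and on its
orthogonal complement all eigenvalues of $\frac12(1+P)$ have modulus less than $1$. Therefore
$\tau(u^s)^m$ tends to the orthogonal projection $E$ onto $\Fix(s)$. Finally, $h\star\tau^{\star m}=h$ gives
$h(u^s)E=h(u^s)$, while the definition of $\Fix(s)$ gives $h(u^s)E=E$.
\end{proof}

\section{Invariant Tensors Supported on Trivial Words}

In this section, we assume $n\geq2$ and prove the vanishing theorem on which the paper rests.

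We call $e_i$ and $\bar e_i$ {\bf letters} of {\bf index} $i$, and we call the standard basis vectors of
$V^s$ {\bf words} of type $s$. Let $\gamma_1,\dots,\gamma_n$ be free generators of $\FF_n$. The {\bf value}
$[x]\in\FF_n$ of a word $x$ is obtained by substituting $\gamma_i$ for $e_i$ and $\gamma_i^{-1}$ for
$\bar e_i$. A word is {\bf reduced} if no two adjacent letters have the same index and opposite signs.
A reduced word is the only word of its length with its value.

The group $U_n$ acts on $V^s$, by $g$ on each factor $V^+$ and by $\bar g$ on each factor $V^-$.
An invariant subspace is also invariant under the complexified Lie algebra of $U_n$. Thus it is invariant
under the operators $D_{ij}$ that act on letters by
$$
D_{ij}e_l=\delta_{jl}\,e_i,\qquad D_{ij}\bar e_l=-\delta_{il}\,\bar e_j,
$$
and on words by the Leibniz rule.

\begin{lemma} \label{descent}
Let $s$ have length $m\geq1$. Let $N\subset V^s$ be a $U_n$-invariant subspace that contains all reduced
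words and the ranges of all insertion maps. Then $w'\otimes V^{s_m}\subset N$ for some reduced word $w'$
of type $(s_1,\dots,s_{m-1})$.
\end{lemma}

\begin{proof}
Let $r$ be the least number such that the signs $s_r,\dots,s_m$ alternate. Let $w=w_1\cdots w_m$ be the
word of type $s$ with
$$
w_p\in\{e_2,\bar e_1\}\quad\mbox{for }p<r,\qquad w_p\in\{e_1,\bar e_2\}\quad\mbox{for }p\geq r.
$$
It is reduced, because $s_{r-1}=s_r$ if $r>1$. From now on, positions $p,q$ lie in $\{r,\dots,m\}$.
Let $a_p$ be $w$ with the index at position $p$ switched from $1$ to $2$ or from $2$ to $1$.
Put $w'=w_1\cdots w_{m-1}$. A word of type $s$ that begins with $w'$ is either reduced or equal to $a_m$.
So it suffices to show that $f(a_m)=0$ for every linear functional $f$ on $V^s$ that vanishes on $N$.

For $3\leq i\leq n$, let $w^i_p$ be $w$ with the index at $p$ replaced by $i$, and let $w^i_{p,q}$ be $w$
with the indices at both $p$ and $q$ replaced by $i$. Put
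$$
y_p=f(a_p),\qquad z_p=\sum_{i=3}^n f(w^i_{p,p+1})\quad(r\leq p<m),\qquad z_{r-1}=z_m=0.
$$
(For $n=2$ the sums are empty.) We claim that
\begin{align}
&y_p+y_{p+1}+z_p=0 &&(r\leq p<m), \label{rel1}\\
&(n-2)\,y_p=z_{p-1}+z_p &&(r\leq p\leq m), \label{rel2}\\
&s_ry_r+\cdots+s_my_m=0. \label{rel3}
\end{align}

Relation (\ref{rel1}) holds because $a_p+a_{p+1}+\sum_{i\geq3}w^i_{p,p+1}$ lies in the range of the
insertion map at positions $p$ and $p+1$.

For the other two, note that $D_{21}$, $D_{2i}$ and $D_{i1}$ ($i\geq3$) annihilate $e_2$ and $\bar e_1$, so
the first $r-1$ letters contribute nothing to the Leibniz rule. Thus $D_{21}w=\sum_p s_pa_p$ lies in $N$,
which is (\ref{rel3}). Next, apply to the reduced word $w^i_p$ the operator $D_{2i}$ if $s_p=+$, and the
operator $-D_{i1}$ if $s_p=-$. In both cases we obtain
$$
a_p-\sum_{q:\;s_q\neq s_p}w^i_{p,q}\;\in\;N.
$$
The word $w^i_{p,q}$ is reduced unless $q=p\pm1$. Applying $f$ and summing over $i$ gives (\ref{rel2}).

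Now (\ref{rel2}) and (\ref{rel1}) yield
$$
(n-2)\sum_{p=r}^m|y_p|^2=\sum_{p=r}^{m-1}z_p\,\overline{(y_p+y_{p+1})}=-\sum_{p=r}^{m-1}|z_p|^2.
$$
Since $n\geq2$, every $z_p$ is zero. By (\ref{rel1}) the numbers $s_py_p$ are then all equal, and by
(\ref{rel3}) they are zero. In particular $f(a_m)=0$.
\end{proof}

\begin{theorem} \label{vanishing}
Let $s$ have length $k\geq1$, and let $\xi\in V^s$ satisfy the following conditions.

{\rm (1)} $\xi$ is $U_n$-invariant.

{\rm (2)} $\xi$ is orthogonal to every word $x$ with $[x]\neq1$.

{\rm (3)} $\xi$ is orthogonal to the range of every insertion map.

\noindent Then $\xi=0$.
\end{theorem}

\begin{proof}
For $0\leq m\leq k$, put
$$
N_m=\{\eta\in V^{(s_1,\dots,s_m)}\;|\;\eta\otimes V^{(s_{m+1},\dots,s_k)}\perp\xi\}.
$$
This subspace is $U_n$-invariant by (1), and it contains the ranges of the insertion maps by (3).

We first show that {\em if $N_m$ contains one word $w$, then it contains every reduced word $x$ of the same
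type}. Take $g\in U_n$ with no zero entry, such as the Fourier matrix. Then
$gw=\sum_{x'}\alpha_{x'}x'$ lies in $N_m$, and $\alpha_{x'}\neq0$ for every word $x'$ of this type.
Let $y$ be a word of type $(s_{m+1},\dots,s_k)$. If $[xy]\neq1$, then $xy\perp\xi$ by (2).
If $[xy]=1$, then $[x'y]\neq1$ for all $x'\neq x$, since $x$ is reduced. In this case (2) gives
$$
0=\langle gw\otimes y,\xi\rangle=\alpha_x\langle xy,\xi\rangle,
$$
and again $xy\perp\xi$. Thus $x\in N_m$.

By (2), $N_k$ contains all reduced words. If $N_m$ contains all reduced words and $m\geq1$, then the word
$w'$ of \lmref{descent} lies in $N_{m-1}$, so $N_{m-1}$ contains all reduced words as well.
By descending induction, $N_0$ contains the empty word. This says that $\xi=0$.
\end{proof}

\section{The Factorization Property of $\widehat{U_n^+}$ and $\widehat{O_n^+}$ for all $n$}

In this section, we exhibit representations to which \lmref{criterion} applies.

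Let $n\geq2$. By a classical result going back to Hausdorff (see \cite[Chapter 2]{Wag85}), the rotation
group $SO_3$ contains $\FF_2$, and hence $\FF_n$. So we may take the free generators
$\gamma_1,\dots,\gamma_n$ to be unitary matrices in $M_3$. Choose also $g_1,\dots,g_l$ generating a dense
subgroup of $U_n$; for instance, take $\exp(X)$ and $\exp(\sqrt2X)$ for $X$ in a basis of the Lie algebra
of $U_n$. Put $d=3+l$ and
\begin{equation} \label{model}
v_{ij}=\delta_{ij}\gamma_i\oplus(g_1)_{ij}\oplus\cdots\oplus(g_l)_{ij}\in M_d.
\end{equation}
The matrices $v=(v_{ij})$ and $\bar v=(v_{ij}^*)$ are unitary, as one sees on each summand. Hence
$\pi(u_{ij})=v_{ij}$ defines a representation $\pi:C(U_n^+)\to M_d$.

\begin{lemma} \label{fixU}
For $G=U_n^+$ with $n\geq2$, we have $\Fix_\pi(s)=\Fix(s)$ for all $s$.
\end{lemma}

\begin{proof}
We use induction on the length $k$ of $s$, the case $k=0$ being trivial. Let $k\geq1$, and let
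$\xi\in\Fix_\pi(s)$ be orthogonal to $\Fix(s)$. We check the three conditions of \thmref{vanishing}, which
then gives $\xi=0$.

The last $l$ summands of (\ref{model}) show that $\xi$ is fixed by $g_1,\dots,g_l$, hence by $U_n$.
This is (1). Expand $\xi=\sum_x\xi_x\,x$ in words. The first summand shows that
$\sum_x\xi_x\,x\otimes[x]=\sum_x\xi_x\,x\otimes1$, which is (2).

Let $C:V^{s'}\to V^s$ be an insertion map. By (\ref{intertwine}), $C^*\xi$ lies in $\Fix_\pi(s')$, which equals
$\Fix(s')$ by induction. By (\ref{intertwine}) again, $CC^*\xi$ lies in $\Fix(s)$. Therefore
$\|C^*\xi\|^2=\langle CC^*\xi,\xi\rangle=0$, which is (3).
\end{proof}

\begin{theorem} \label{mainU}
For every $n\geq1$, the dual $\widehat{U_n^+}$ has the factorization property.
\end{theorem}

\begin{proof}
For $n\geq2$, combine Lemmas \ref{fixU} and \ref{criterion}. For $n=1$ the algebra $A$ is commutative, so
the minimal and maximal norms on $A\otimes_{\rm alg}A$ agree.
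\end{proof}

The orthogonal case follows by the antidiagonal matrix construction that is familiar from
half-liberation; see Bichon and Dubois-Violette \cite{BDV13} and the references there.

\begin{theorem} \label{mainO}
For every $n\geq1$, the dual $\widehat{O_n^+}$ has the factorization property.
\end{theorem}

\begin{proof}
The case $n=1$ is again commutative, so let $n\geq2$. Write $o_{ij}$ for the generators of $C(O_n^+)$.
The matrices
$$
\theta(o_{ij})=\begin{pmatrix}0&v_{ij}\\ v_{ij}^*&0\end{pmatrix}\in M_{2d}
$$
are self-adjoint, and they form a unitary $n\times n$ matrix because $v$ and $\bar v$ are unitary.
So they define a representation $\theta$ of $C(O_n^+)$. We verify the hypothesis of \lmref{criterion} for
$\theta$. The matrix $o^s$ depends only on the length of $s$, so we may take $s=(+,-,+,\dots)$.

Let $\Phi:M_{2d}\to M_d$ be the unital linear map that adds the two blocks of the first block row.
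Multiplying antidiagonal matrices, we find
$$
\Phi\big(\theta(o_{i_1j_1}o_{i_2j_2}o_{i_3j_3}\cdots)\big)=v_{i_1j_1}v_{i_2j_2}^*v_{i_3j_3}\cdots,
$$
that is, $\Phi\theta(o^s)=\pi(u^s)$. Hence every $\xi\in\Fix_\theta(s)$ lies in $\Fix_\pi(s)$, and
\lmref{fixU} gives $u^s(\xi\otimes1)=\xi\otimes1$ over $C(U_n^+)$. Applying the quotient map
$C(U_n^+)\to C(O_n^+)$, we obtain $o^s(\xi\otimes1)=\xi\otimes1$, as required.
\end{proof}

\begin{remark}
The proof also recovers results on which the earlier approach relies. In \lmref{fixU}, one may replace
$\Fix(s)$ throughout by the span of the vectors obtained from $1\in\CC$ by successive insertions.
This gives Banica's theorem \cite{Ban97} that non-crossing pairings span $\Fix(s)$.
Moreover, $h$ is faithful on the $*$-algebra generated by the $u_{ij}$ \cite{Wor87}, and we have shown
that it is a limit of matrix traces. So finite dimensional $*$-representations separate the points of this
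algebra, which is Chirvasitu's residual finiteness theorem \cite{Chi15,Chi20}.
\end{remark}

\begin{problem}
Brannan, Chirvasitu and Freslon \cite{BCF20} proved that the duals of the quantum permutation groups $S_n^+$
are residually finite, again by induction on $n$. Is there a direct proof along the lines of Section 3?
Since $S_n$ is finite, a substitute for the operators $D_{ij}$ would be needed.
\end{problem}

\end{document}
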